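# Gaussian distributed source coding: a stronger outer bound, a sharp threshold, and the sum rate of Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Oohama's outer bound for distributed coding of correlated Gaussian sources. The new bound gives the entire rate region for a class of targets that need not make the observations conditionally independent. For the difference of two unit-variance sources with correlation $\rho$, the Gaussian Berger–Tung region is exact at all small distortions if $\rho<1/2$, and strictly suboptimal at all small distortions if $\rho>1/2$. The same method gives the minimum sum rate of a Gauss–Markov chain, for any number of encoders and all individual distortion constraints. A counterexample shows that this formula fails for general covariances.

## 1. Setting and previous results

Let $Y\sim N(0,\Sigma)$ in $\mathbb R^L$, with $\Theta=\Sigma^{-1}$. Encoder $i$ sees $n$ independent copies of $Y_i$ and sends a finite message $W_i$. We also write $Y_i\in\mathbb R^n$ for the block; matrices act on the index $i$. Logarithms are natural.

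For random vectors in $\mathbb R^n$ put $\langle U,V\rangle=\frac1n\mathbb E[U\cdot V]$, with norm $\|\cdot\|$. Let $\operatorname{cov}(U|\mathcal F)$ be the Gram matrix of the vectors $U_i-\mathbb E[U_i|\mathcal F]$.

A rate vector $R\ge0$ and a matrix $\Delta$ are *achievable* if, for every $\eta>0$, some code has rates at most $R_i+\eta$ and $\operatorname{cov}(Y|W)\preceq\Delta+\eta I$. For $M\succeq0$ and $d>0$, let $\mathcal R(M,d)$ be the set of $R$ achievable with $\operatorname{tr}(M\Delta)\le d$. This is the rate region for reconstructing $M^{1/2}Y$ with mean squared error $d$.

For $b\in\mathbb R_+^L$, let $B=\operatorname{diag}(b)$. A subscript $S\subseteq\{1,\dots,L\}$ sets the coordinates outside $S$ to zero. Put $R(S)=\sum_{i\in S}R_i$ and
$$D(b)=(\Theta+B)^{-1},\qquad F(b)=\tfrac12\log\det(I+\Sigma B),\qquad J_S(b)=F(b)-F(b_{S^c}).$$
The Berger–Tung scheme [16] with test channels $U_i=Y_i+N(0,1/b_i)$ achieves $\Delta=D(b)$ at all rates in
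$$\mathcal P(b)=\{R:R(S)\ge J_S(b)\text{ for all }S\}.$$
Let $\mathcal R_{\rm BT}(M,d)$ be the union of the $\mathcal P(b)$ with $\operatorname{tr}(MD(b))\le d$.

**Oohama's model.** In [1], $Y=AX+N$, where $X\in\mathbb R^p$ is Gaussian and $\Sigma_N$ is diagonal. Write $\mathbb E[X|Y]=\Lambda Y$. A code's error covariance for $X$ is $\Sigma_{X|Y}+\Lambda\operatorname{cov}(Y|W)\Lambda^T$. His sum-distortion criterion, with invertible weight $\Gamma$ and level $d_{\min}+d$, therefore corresponds to
$$M=\Lambda^T\Gamma^T\Gamma\Lambda,\qquad d_{\min}=\operatorname{tr}(\Gamma\Sigma_{X|Y}\Gamma^T).$$
His vector criterion, with one active constraint, covers every $\Sigma$ and every rank-one $M$.

Oohama proves an outer bound [1, Theorem 3]. He shows that it is tight when $d_{\min}+d\le(p+1)\lambda$, where $\lambda$ is the least eigenvalue of $\Gamma\Sigma_{X|Y}\Gamma^T$ [1, Theorem 5].

The best other results that I know are these.

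* **Entire region.** Oohama [2], Yang–Xiong [3] and Wang–Chen [4] give further outer bounds and matching conditions, including tightness at low distortion. The distortion there controls a variable given which the observations are independent. Tavildar–Viswanath–Wagner [6] solve tree sources with one distortion constraint.
* **The target $Y_1-Y_2$.** Nonpositive correlation is solved in [5]. For positive correlation the region was unknown. Constant-gap results are known [8, 9], as is sum-rate tightness for sufficiently unbalanced coefficients at large distortion [9]. For unit variances, the Krithivasan–Pradhan lattice scheme [7] beats Gaussian Berger–Tung as $d\to0$ when $\rho>3/5$.
* **Individual distortion constraints.** The case $L=2$ is solved in [5]. For $L\ge3$ there are sufficient conditions for sum-rate tightness, which cover low distortion, weak dependence and certain symmetric cases [4, 5, 10, 11].

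## 2. Results

**Theorem 1 (outer bound).** Let $(R,\Delta)$ be achievable and let $Q_*\succeq\Theta$ be diagonal. There exist $b\ge0$ and symmetric matrices $C(Q)$, indexed by $\Theta\preceq Q\preceq Q_*$, with the following properties. Here $D_Q=(Q+B)^{-1}$ and $D=D(b)$.

(a) $D+DC(\Theta)D\preceq\Delta$.

(b) $C(Q)\succeq C(Q')\succeq0$ whenever $Q\preceq Q'$.

(c) For every chain $\Theta=Q_0\preceq\dots\preceq Q_r=Q_*$ and every $S$,
$$R(S)\ge J_S(b)-\tfrac12\psi,\qquad \psi=\sum_{k<r}\log\det\big(I+(D_{Q_k}-D_{Q_{k+1}})C(Q_k)\big).$$

(d) If $T$ is diagonal, then $C(T)$ is diagonal, and $C(Q)_{ii}\le C(T)_{ii}$ whenever $(Q^{-1})_{ii}\le1/T_{ii}$.

This implies Oohama's outer bound and is strictly stronger (see the end of Section 4). The key addition is (d), which compares $Q$ and $T$ even when they are not ordered.

**Theorem 2 (entire rate region).** $\mathcal R(M,d)=\mathcal R_{\rm BT}(M,d)$ in each of the following cases.

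(i) In Oohama's model, for $d\le\lambda$.

(ii) For all sufficiently small $d$, provided that, in some ordering of the encoders,
$$\operatorname{Var}(Y_i\mid MY,Y_1,\dots,Y_{i-1})<\operatorname{Var}(Y_i\mid Y_j,\ j\ne i)\quad\text{for all }i.\tag{1}$$

(iii) For all $d>0$, provided that $M\neq0$ and
$$\frac{\lambda_{\max}(\Sigma)}{\lambda_{\min}(\Sigma)}\le1+\frac{(\min_iM_{ii})^2}{10\,\lambda_{\max}(M)\operatorname{tr}M}.$$

Part (i) contains [1, Theorem 5], because $d_{\min}\ge p\lambda$. Results of its type appear in [2, 3]. The new parts are (ii) and (iii), which allow singular $M$ and need no conditional independence or sign condition.

For two encoders, condition (1) is sharp apart from the case of equality. By scaling, it suffices to treat the following target.

**Theorem 3 (sharp threshold).** Let $L=2$, let the target be $Z=Y_1-Y_2$, and put $v=\min(\operatorname{Var}Y_1,\operatorname{Var}Y_2)$.

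(i) If $\operatorname{Var}Z>v$, the rate region equals $\mathcal R_{\rm BT}$ for all sufficiently small $d$.

(ii) If $\operatorname{Var}Z<v$, there is $g>0$ such that, for all sufficiently small $d$, the minimum sum rate is at least $g$ below that of Gaussian Berger–Tung with time sharing.

For unit variances the threshold is $\rho=1/2$. If moreover $0<\rho\le1/15$, the region equals $\mathcal R_{\rm BT}$ for every $d$.

**Theorem 4 (Markov chains).** Suppose $Y_1-Y_2-\dots-Y_L$ is a Markov chain. For all $d_1,\dots,d_L>0$, the minimum sum rate subject to $\Delta_{ii}\le d_i$ for all $i$ is
$$\min\{F(b):b\ge0,\ D(b)_{ii}\le d_i\text{ for all }i\}.$$

**Proposition 5.** Without the Markov assumption this formula is false, even after allowing time sharing.

I do not settle the equality case in Theorem 3 or the entire region for Markov chains.

**Sources of ideas.** Side information that makes the observations independent comes from [1, 5, 10], and Fisher information is used for this problem in [4]. Property (d) is a lossy counterpart of the degradation argument for the lossless modulo-sum problem [13]. Tsujino and Watanabe [12], building on a construction of Kakishima and Watanabe, proved the binary lossless analogue of Theorem 3. Section 5 uses a continuous version of their two-point cells inside an Ahlswede–Han scheme [15].

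## 3. Proof of the outer bound

### A score identity

Given a code with encoders $\varphi_i$, replace $W_i$ by $\varphi_i(Y_i+\varepsilon N_i)$, where the $N_i$ are independent standard Gaussian vectors. As $\varepsilon\to0$, the messages change with probability tending to zero. The decoder has finitely many outputs, so its error matrix converges. It therefore suffices to prove converses for these *smoothed* codes.

Discard messages of probability zero. Then $f_i(w,y)=\Pr(W_i=w|Y_i=y)$ is positive and smooth, with bounded gradient. Define
$$s_i=\nabla_y\log f_i(W_i,Y_i)=\varepsilon^{-1}\mathbb E[N_i|Y_i,W_i],\qquad j_i=\|s_i\|^2<\infty.$$
Given $Y$ and the other messages, $s_i$ has mean zero. In particular, the $s_i$ are mutually orthogonal.

For $Q\succeq\Theta$, let $Z_Q=(Q-\Theta)^{1/2}Y+N'$, with fresh standard Gaussian noise. Then $\operatorname{cov}(Y|Z_Q)=Q^{-1}$. For $Q\preceq Q'$, observing $Z_{Q'}$ is statistically equivalent to observing both $Z_Q$ and $(Q'-Q)^{1/2}Y+N''$.

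Fix any $b\ge0$, and set
$$\xi_i=s_i+b_iY_i,\qquad K_S(Q)=\operatorname{cov}(Y|W_S,Z_Q),\qquad C_S(Q)=PK_S(Q)P-P,$$
where $P=Q+B_S$. We omit $S$ when it is the full set.

**Lemma 6.** $C_S(Q)=\operatorname{cov}(\xi_S|W_S,Z_Q)-\operatorname{diag}(j_S-b_S)$.

*Proof.* The gradient of the log posterior density of $Y$ given $(W_S,Z_Q)$ is
$$\gamma=-Q(Y-\mathbb E[Y|Z_Q])+s_S.$$
By integration by parts, $\gamma$ has conditional mean zero, and its conditional cross-covariance with $Y$ is $-I$. By orthogonality, its Gram matrix is $Q+\operatorname{diag}(j_S)$. Since $\xi_S-\gamma-PY$ is a function of $Z_Q$,
$$\operatorname{cov}(\xi_S|W_S,Z_Q)=Q+\operatorname{diag}(j_S)-2P+PK_S(Q)P.\qquad\square$$

### Proof of Theorem 1

Take a smoothed code with rates at most $R_i+\eta$ and $K(\Theta)\preceq\Delta+\eta I$. Write $Q_*=\operatorname{diag}(q_i)$ and $Z_*=Z_{Q_*}$.

Given $Z_*$, the pairs $(Y_i,W_i)$ are independent. So $K(Q_*)$ is diagonal and at most $Q_*^{-1}$. Choose $b\ge0$ by
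$$K(Q_*)=(Q_*+B)^{-1}.$$
Then $C_S(Q_*)=0$ for every $S$.

*Properties (a) and (b).* We have $K(\Theta)=D+DC(\Theta)D$, which gives (a) up to $\eta$. By Lemma 6, each $C_S(Q)$ decreases as $Q$ increases. Hence $C_S(Q)\succeq0$ for $Q\preceq Q_*$, and (b) holds.

*Property (d).* For diagonal $T$, conditional independence makes $C(T)$ diagonal.

As an observation of $(Y_i,W_i)$, the variable $Z_Q$ is equivalent to the output of a scalar Gaussian channel with input $Y_i$ and posterior variance $(Q^{-1})_{ii}$. If this is at most $1/T_{ii}$, the corresponding channel for $Z_T$ is a degraded version of it. Since $\xi_i$ is a function of $(Y_i,W_i)$,
$$\operatorname{cov}(\xi_i|W,Z_Q)\le\operatorname{cov}(\xi_i|W_i,Z_Q)\le\operatorname{cov}(\xi_i|W_i,Z_T)=\operatorname{cov}(\xi_i|W,Z_T).$$
Lemma 6 now gives (d).

*Property (c).* Define
$$\nu_i=\tfrac1nI(Y_i;W_i|Z_*)-\tfrac12\log(1+b_i/q_i),\qquad
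\psi_S=\tfrac2nI(Y;Z_*|W_S)-\log\frac{\det(Q_*+B_S)}{\det(\Theta+B_S)}.$$
The Gaussian maximum-entropy bound gives $\nu_i\ge0$. The identity $I(Y;W_S)=I(Y;W_S|Z_*)+I(Y;Z_*)-I(Y;Z_*|W_S)$ becomes
$$\tfrac1nI(Y;W_S)=F(b_S)+\sum_{i\in S}\nu_i-\tfrac12\psi_S.\tag{2}$$

Let $G=Q_*-\Theta$. The I-MMSE formula [14] gives
$$\tfrac2nI(Y;Z_*|W_S)=\int_0^1\operatorname{tr}\big(GK_S(\Theta+tG)\big)\,dt.$$
Since $K_S(Q)\succeq(Q+B_S)^{-1}$, it follows that $\psi_S\ge0$.

For the full set, reveal $Z_*$ in stages along the chain, and put $G_k=Q_{k+1}-Q_k$. By maximum entropy, stage $k$ contributes to $\frac2nI(Y;Z_*|W)$ at most
$$\log\det(I+G_kK(Q_k))=\log\frac{\det(Q_{k+1}+B)}{\det(Q_k+B)}+\log\det\big(I+(D_{Q_k}-D_{Q_{k+1}})C(Q_k)\big).$$
Thus $\psi_{\{1,\dots,L\}}\le\psi$. Finally,
$$R(S)+L\eta\ge\tfrac1nI(Y;W)-\tfrac1nI(Y;W_{S^c}),$$
so (2) gives (c) up to $L\eta$.

*Removing $\eta$.* For $\eta\le1$ we have $\frac12\log(1+b_i/q_i)\le R_i+1$ and $0\preceq K(Q)\preceq\Sigma$. So the data $(b,(C(Q))_Q)$ lie in a fixed product of compact sets. The subsets satisfying the $\eta$-relaxed conditions are nonempty, closed and nested. By Tychonoff's theorem they have a common point. $\square$

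## 4. Proof of Theorem 2

The first lemma converts a rate deficit into a distortion factor.

**Lemma 7.** Suppose $R\ge0$ and $R(S)\ge J_S(b)-\psi/2$ for all $S$. Then $R\in\mathcal P(b')$ for some $b'$ with $D(b')\preceq e^\psi D(b)$.

*Proof.* We have $\partial_iF=D(b)_{ii}/2$, and $D(b)$ decreases in $b$. Hence $J_S$ is nonincreasing in $b_i$ for $i\notin S$, and $S\mapsto J_S$ is supermodular.

Let $b'$ maximize $F$ on the compact set $\{0\le b'\le b:R\in\mathcal P(b')\}$, which contains $0$. Call $S$ *tight* if $R(S)=J_S(b')$. By supermodularity, the union $S$ of all tight sets is tight.

If $i\notin S$, then $b'_i=b_i$, since otherwise $b_i'$ could be increased. Therefore
$$F(b')=R(S)+F(b_{S^c})\ge F(b)-\psi/2.$$
So the eigenvalues of $D(b)^{-1}D(b')$, which are all at least $1$, have product at most $e^\psi$. $\square$

Now let $R\in\mathcal R(M,d)$, and take $(b,C)$ from Theorem 1, for a matrix $Q_*$ specified below. Put
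$$x=\operatorname{tr}(DMD\,C(\Theta))\ge0,$$
so that $\operatorname{tr}(MD)\le d-x$. It suffices to find a chain with
$$\psi\le\kappa x,\qquad\text{where }\kappa d\le1.\tag{3}$$
Indeed, Lemma 7 then gives $\operatorname{tr}(MD(b'))\le e^{x/d}(d-x)\le d$.

We use three estimates. First, a step $Q\to Q'$ contributes to $\psi$ at most
$$\operatorname{tr}\big((D_Q-D_{Q'})C(Q)\big)\le\operatorname{tr}\big(D_Q(Q'-Q)D_Q\,C(Q)\big).\tag{4}$$
In particular, the step $\Theta\to\Theta+\theta M$ contributes at most $\theta x$.

Second, let $h_i=De_i/D_{ii}$. For diagonal $T$, properties (b) and (d) and the inequality $D_{ii}\ge1/(\Theta_{ii}+b_i)$ give
$$x\ge\sum_i\frac{h_i^TMh_i}{(\Theta_{ii}+b_i)^2}\,C(T)_{ii}.\tag{5}$$

Third, let $D^{(i)}$ be the inverse of $\Theta+B$ with row and column $i$ deleted, padded with zeros. Then $D=D_{ii}h_ih_i^T+D^{(i)}$ and $h_i=e_i-D^{(i)}\Theta e_i$. Moreover,
$$|M^{1/2}D^{(i)}\Theta e_i|^2\le\operatorname{tr}(MD^{(i)})\;e_i^T\Theta D^{(i)}\Theta e_i\le d\,(\Theta_{ii}-1/\Sigma_{ii}),$$
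because the second factor is largest at $b=0$. Consequently
$$|M^{1/2}h_i|\ge\sqrt{M_{ii}}-\sqrt{d(\Theta_{ii}-1/\Sigma_{ii})},\qquad \frac{h_i^TMh_i}{\Theta_{ii}+b_i}\le d.\tag{6}$$

### Part (i)

Take $Q_*=\Sigma_N^{-1}$ and the one-step chain. The Woodbury formula gives
$$Q_*-\Theta=\Lambda^T\Sigma_{X|Y}^{-1}\Lambda\preceq M/\lambda.$$
By (4), $\psi\le x/\lambda$, which is (3).

### Part (ii)

The right side of (1) equals $1/\Theta_{ii}$. Condition (1) forces $M_{ii}>0$, since otherwise $MY$ is a function of the other coordinates. Make the following choices, which depend only on $\Sigma$ and $M$.

* Choose $\tau_i>\Theta_{ii}$ so that the left side of (1) is less than $1/\tau_i$.
* Choose a diagonal $T_i\succeq\Theta$ whose $i$th entry is $\tau_i$. This is possible by taking the other entries large.
* Put $\bar Q_i=\Theta+\theta M+\theta\sum_{j<i}e_je_j^T$ for $1\le i\le L+1$. As $\theta\to\infty$, $(\bar Q_i^{-1})_{ii}$ tends to the left side of (1). Fix $\theta$ so that $(\bar Q_i^{-1})_{ii}<1/\tau_i$ for all $i\le L$.
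* Choose $Q_*=qI$ with $qI\succ\bar Q_{L+1}$ and $qI\succeq T_i$ for all $i$.

For small $d$, (6) gives $h_i^TMh_i\ge M_{ii}/4$ and $b_i\ge M_{ii}/(4d)-\Theta_{ii}\ge\Theta_{ii}$. Put $c_i=C(T_i)_{ii}$. By (5),
$$c_i/b_i^2\le16x/M_{ii}.\tag{7}$$

Use the chain $\Theta,Q_1,\dots,Q_{L+1},Q_*$, where
$$Q_1=\Theta+\theta M,\qquad u_i=e_i+Q_ie_i/b_i,\qquad Q_{i+1}=Q_i+\theta u_iu_i^T.$$
The lower bound on $b_i$ shows that $Q_i\to\bar Q_i$ as $d\to0$, uniformly in $R$. For small $d$ the chain is therefore admissible, and $(Q_i^{-1})_{ii}\le1/\tau_i$. Properties (b) and (d) give
$$C(Q_{L+1})_{ii}\le C(Q_i)_{ii}\le c_i.$$

We chose $u_i$ so that $D_{Q_i}u_i=e_i/b_i$. By (4), the step $Q_i\to Q_{i+1}$ contributes at most $\theta c_i/b_i^2$. For the last step,
$$D_{Q_{L+1}}-D_{Q_*}\preceq B^{-1}-(qI+B)^{-1}\preceq qB^{-2},$$
so it contributes at most $q\sum_ic_i/b_i^2$. By (7), $\psi\le\kappa x$ with
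$$\kappa=\theta+16(\theta+q)\sum_iM_{ii}^{-1}.$$
This constant does not depend on $d$, so (3) holds for small $d$.

### Part (iii)

We first prove an explicit two-step bound. Suppose that positive numbers $q_0,\tau,\theta,q,m'$ satisfy, for all $i$,
$$q_0I\preceq\Theta\preceq\tau I,\qquad Q_1=\Theta+\theta M\preceq qI,\qquad (Q_1^{-1})_{ii}\le1/\tau,\qquad h_i^TMh_i\ge m'.$$
These imply $\tau\le q$. Use the chain $\Theta,Q_1,Q_*=qI$. By (4) and (d), its second step contributes at most
$$\sum_i\frac{q-q_0}{(q_0+b_i)(q+b_i)}\,C(\tau I)_{ii}.$$
Compare this with (5), using $(\tau+b_i)^2\le(\tau/q_0)(q_0+b_i)(q+b_i)$. We obtain $\psi\le\kappa x$ with
$$\kappa=\theta+\frac{(q-q_0)\tau}{q_0m'}.\tag{8}$$

Now scale so that $\operatorname{tr}M=1$ and $I\preceq\Theta\preceq(1+\epsilon)I$, where
$$m=\min_iM_{ii},\qquad \epsilon=\frac{m^2}{10\lambda_{\max}(M)}\le\frac m{10}.$$
If $m=0$, take $Q_*=\Theta=I$, which gives $\psi=0$. Assume $m>0$. We may also assume $d<\operatorname{tr}(M\Sigma)\le1$, since otherwise $b=0$ is feasible.

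Take
$$q_0=1,\qquad\tau=1+\epsilon,\qquad\theta=2\epsilon/m\le0.2,\qquad q=\tau+\theta\lambda_{\max}(M)\le1+0.3m.$$
Then
$$(Q_1^{-1})_{ii}\le1-\frac{\theta m}{1+\theta\lambda_{\max}(M)}\le1-\epsilon\le1/\tau.$$
Since $\Theta_{ii}-1/\Sigma_{ii}\le\epsilon$, (6) allows $m'=0.46m$. So $\kappa\le0.2+0.33/0.46<1$, and (3) holds. $\square$

### Comparison with Oohama's outer bound

Take $Q_*=\Sigma_N^{-1}$ and the one-step chain, and put $K=D+DC(\Theta)D$. Then
$$\psi=\log\frac{\det(\Sigma_{X|Y}+\Lambda K\Lambda^T)}{\det(\Sigma_{X|Y}+\Lambda D\Lambda^T)}.$$
With $r_i=\frac12\log(1+b_i\sigma_{N_i}^2)$, properties (a)–(c) give the outer bound of [1, Theorem 3].

That bound is loose for $Y_1-Y_2$ whenever $\Sigma_{12}>0$ and $d<\operatorname{Var}(Y_1-Y_2)$, for each choice of $\Sigma_N$. To see this, take a sum-rate-optimal $b$ and $K=D+\epsilon\mathbf 1\mathbf 1^T$, where $\mathbf1=(1,1)^T$. The distortion is unchanged. But $\mathbf1^T(Q_*-\Theta)\mathbf1\ge-2\Theta_{12}>0$, so $\psi>0$, and the bound admits a sum rate below Berger–Tung. Theorem 1 excludes these points in the range of Theorem 3(i).

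## 5. Proof of Theorem 3

### Optimality

We have $\operatorname{Var}(Y_1|Z)=\det\Sigma/\operatorname{Var}Z$ and $\operatorname{Var}(Y_1|Y_2)=\det\Sigma/\operatorname{Var}Y_2$. Also $\operatorname{Var}(Y_2|Z,Y_1)=0$. So (1) holds in one of the two orders when $\operatorname{Var}Z>v$. This proves (i).

For the last assertion of the theorem, scale so that $\Theta_{11}=\Theta_{22}=1$ and $\Theta_{12}=-\rho$. Then $\operatorname{Var}Z=2/(1+\rho)$ and $h_1=(1,\rho/(1+b_2))^T$, and symmetrically for $h_2$. The hypotheses of (8) hold with
$$q_0=1-\rho,\quad\tau=1+\rho,\quad\theta=\frac{\rho(1+\rho)}{1-3\rho},\quad q=\frac{1-\rho^2}{1-3\rho},\quad m'=(1-\rho)^2.$$
For $\rho\le1/15$,
$$\kappa\operatorname{Var}Z=\frac{2\rho}{1-3\rho}\Big(1+\frac4{(1-\rho)^2}\Big)<1.$$
So (3) holds for all $d\le\operatorname{Var}Z$. Larger $d$ are trivial.

### Suboptimality

Assume $\operatorname{Var}Z<v$. Dividing by $\det\Sigma$, this says
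$$\alpha:=\mathbf1^T\Theta\mathbf1<\beta:=\min(\Theta_{11},\Theta_{22}).$$
Put $R_0(d)=\frac12\log\det\Sigma+\log(2/d)$.

*Step 1: the Gaussian scheme needs sum rate $R_0(d)-O(d)$.* Let $P=\Theta+B$. The distortion is $\delta=(P_{11}+P_{22}+2P_{12})/\det P$. The inequality $P_{11}P_{22}\le(P_{11}+P_{22})^2/4$ gives
$$1\le\tfrac14\delta^2\det P+\delta|\Theta_{12}|.$$
Together with $F\ge0$, this yields $F(b)\ge R_0(\delta)-c\delta$ for all $b$, with $c$ depending only on $\Sigma$. The right side is convex and decreasing in $\delta$, so the bound survives time sharing.

*Step 2: fold the sources.* For a single letter and $t>1$, put
$$\sigma_i=\operatorname{sign}Y_i,\qquad V_i=Y_i-t\sigma_i.$$
This is a piecewise translation, so $h(V)=h(Y)-H(\sigma|V)$.

For $y\in[-1,1]^2$, both $y+t\mathbf1$ and $y-t\mathbf1$ fold to $y$. If $p_Y$ is the density of $Y$, then
$$H(\sigma|V)\ge\log2\int_{[-1,1]^2}\min_\pm p_Y(y\pm t\mathbf1)\,dy\ge e^{-\alpha t^2/2-O(t)}.$$

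Write $|y|_\Theta^2=y^T\Theta y$. Let $\hat\sigma(y)$ minimize $|y+ts|_\Theta$ over $s\in\{\pm1\}^2$. If $\hat\sigma(V)-\sigma=2w\neq0$, then $|Y+2tw|_\Theta\le|Y|_\Theta$. This event has probability at most $e^{-t^2|w|_\Theta^2/2}$.

An error in the *difference* $\sigma_1-\sigma_2$ requires $w\in\{\pm e_1,\pm e_2,\pm(e_1-e_2)\}$. All six vectors have $|w|_\Theta^2\ge\beta$, since $|e_1-e_2|_\Theta^2=2\operatorname{tr}\Theta-\alpha$. So the difference is misestimated with probability at most $6e^{-\beta t^2/2}$.

Put $\bar p=7e^{-\beta t^2/2}$ and $\phi=h_2(\bar p)+\bar p\log2$, where $h_2$ is binary entropy. Since $\alpha<\beta$, we can fix $t$ so large that $\bar p<1/2$ and
$$2g:=H(\sigma|V)-2\phi>0.$$

*Step 3: code the folded sources.* Let $U_i=V_i+N(0,d/2)$, with independent noises. By the Berger–Tung theorem [16], extended from finite alphabets by the usual quantization, any sum rate above $I(V;U)$ gives a finite-valued reconstruction $\hat V$ whose quadratic distortions are arbitrarily close to those of $U$. Thus
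$$\|(\hat V_1-\hat V_2)-(V_1-V_2)\|^2\le d+\eta,\qquad\sum_i\|\hat V_i-V_i\|^2\le d+\eta.$$

As $d\to0$ we have $\limsup h(U)\le h(V)$. This follows from convergence of second moments and lower semicontinuity of relative entropy with respect to a Gaussian. Hence
$$I(V;U)=h(U)-\log(\pi ed)\le R_0(d)-H(\sigma|V)+o(1).$$

*Step 4: code the sign difference.* The map $\hat\sigma$ is locally constant off finitely many lines, and $V$ has a density. For small $d$ and $\eta$, applying $\hat\sigma$ letterwise to $\hat V$ therefore estimates $\sigma_1-\sigma_2$ with average error probability at most $\bar p$. By Fano's inequality, the conditional entropy of the difference sequence given $\hat V$ is at most $\phi$ per letter.

The values $0,\pm2$ are distinct modulo $3$. Following Körner and Marton [15], both encoders apply the same $\mathbb F_3$-linear Slepian–Wolf code to their signs, over many blocks. The decoder subtracts the syndromes and uses $\hat V$ as side information. At any rate above $\phi$ per encoder, it recovers $\sigma_1-\sigma_2$ with vanishing error probability.

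It outputs $\hat V_1-\hat V_2+t(\sigma_1-\sigma_2)$. A decoding failure changes each letter by at most $4t$, so distortion $d$ is achievable. The sum rate is at most $R_0(d)-2g+o(1)$. Comparing with Step 1 proves (ii). $\square$

## 6. Proof of Theorem 4

Only the converse needs proof. The matrix $\Theta$ is tridiagonal. If some $\Theta_{i,i+1}=0$, the problem splits into independent problems. After changing signs, we may therefore assume that all $\Theta_{i,i+1}<0$.

Let $b$ attain the stated minimum, and rescale the sources so that $D=D(b)$ has unit diagonal. Since $D^{-1}$ is tridiagonal with negative off-diagonal entries,
$$D_{ij}=e^{-|t_i-t_j|}\qquad\text{for some }t_1<\dots<t_L.$$

Increasing all the $b_i$ improves every constraint to first order, so the Karush–Kuhn–Tucker conditions hold. They give $\mu\ge0$ with $\mu_i(D_{ii}-d_i)=0$ such that the function $g_\mu(t)=\sum_r\mu_re^{-2|t-t_r|}$ satisfies
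$$g_\mu(t_i)\le1\text{ for all }i,\qquad g_\mu(t_i)=1\text{ if }b_i>0.\tag{9}$$

Fix a smoothed code. Put $K=\operatorname{cov}(Y|W)$ and $C=D^{-1}KD^{-1}-D^{-1}$, as in Lemma 6 with this $b$. Let $M=\operatorname{diag}(\mu)$ and $E=D-DMD$.

Let $n\Omega/2$ be the relative entropy of the conditional law of $Y-\mathbb E[Y|W]$ with respect to $N(0,D\otimes I_n)$, averaged over $W$. Expanding it gives
$$\tfrac2nI(Y;W)=2F(b)+\Omega-\operatorname{tr}(DC).$$
Therefore
$$\tfrac2nI(Y;W)-2F(b)+\operatorname{tr}\big(M(K-D)\big)=\Omega-\operatorname{tr}(EC).$$
If $K_{ii}\le d_i+\eta$, then $\operatorname{tr}(M(K-D))\le\eta\operatorname{tr}M$. So the theorem follows from
$$\operatorname{tr}(EC)\le\Omega.\tag{10}$$

### Step 1: reduction to extreme multipliers

With $b$ and the code fixed, (10) is affine in $\mu$. It suffices to prove it at the vertices of the bounded polytope of all $\mu\ge0$ satisfying (9).

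No index has both $\mu_i=0$ and $g_\mu(t_i)=1$. For an interior index, $g_\mu$ would be strictly convex on $[t_{i-1},t_{i+1}]$, and so would exceed $1$ at a neighbour. For an end index, $g_\mu$ would increase strictly towards the neighbour.

A vertex has at least $L$ tight constraints, so each index has exactly one. Thus, at a vertex,
$$\mathcal A:=\{i:\mu_i>0\}=\{i:g_\mu(t_i)=1\},\qquad b_i=0\text{ for }i\notin\mathcal A.$$

Outside $\mathcal A$ we have $\xi_i=s_i$, and these vectors are orthogonal with squared norms $j_i$. By Lemma 6, the principal submatrix of $C$ on $\mathcal A^c$ is negative semidefinite. Hence
$$\operatorname{tr}(E'C)\le0\quad\text{for every }E'\succeq0\text{ supported on }\mathcal A^c\times\mathcal A^c.\tag{11}$$
This proves (10) when $\mathcal A$ is empty. Assume from now on that it is not.

### Step 2: decomposition of $E$

For a vector with law $N(0,D)$, let $\Pi_S$ be the covariance of its conditional expectation given the coordinates in $S$. Let $u_1=\min\mathcal A$. Sums over $(u,v)$ run over consecutive elements $u<v$ of $\mathcal A$, and $\ell=t_v-t_u$. The Markov property gives
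$$\Pi_{\mathcal A}=\Pi_{u_1}+\sum_{(u,v)}(\Pi_{uv}-\Pi_u).$$

Let $a,a'\in\mathbb R^L$ be the regression coefficients on coordinates $u$ and $v$. For $t_i\in[t_u,t_v]$,
$$a_i=\frac{\sinh(t_v-t_i)}{\sinh\ell},\qquad a_i'=\frac{\sinh(t_i-t_u)}{\sinh\ell}.$$
To the left of this interval $(a_i,a_i')=(e^{t_i-t_u},0)$, and to the right $(a_i,a_i')=(0,e^{t_v-t_i})$. From $De_u=a+e^{-\ell}a'$ and $De_v=e^{-\ell}a+a'$ we get
$$\Pi_{uv}-\frac{\Pi_u+\Pi_v}{1+e^{-2\ell}}=-e^{-\ell}\tanh\ell\;(aa'^T+a'a^T).\tag{12}$$

The diagonal of (12) vanishes on $\mathcal A$. It follows that
$$DMD=\Pi_{u_1}+\sum_{(u,v)}\Big(\frac{\Pi_u+\Pi_v}{1+e^{-2\ell}}-\Pi_u\Big).$$
Indeed, both sides are linear combinations of the $\Pi_u$, $u\in\mathcal A$, with unit diagonal on $\mathcal A$. Such a combination is unique because $(D_{ij}^2)$ is positive definite. So $E$ equals $D-\Pi_{\mathcal A}$ plus the sum of the matrices (12).

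The conditional covariance $D-\Pi_{\mathcal A}$ is block diagonal over the intervals of $\mathcal A^c$. Its block $G_{uv}$ between $u$ and $v$, padded with zeros, has entries $2\sinh\ell\;a_i'a_j$ for $i\le j$.

Put $c_\ell=e^{-\ell}/\cosh\ell\le1$. Then (12) equals $-c_\ell G_{uv}-\Psi_{uv}$, where $\Psi_{uv}$ is symmetric and, for $i\le j$,
$$(\Psi_{uv})_{ij}=e^{-\ell}\tanh\ell\;(a_ia_j'-a_i'a_j)=c_\ell\,e^{-(t_j-t_i)}\,\frac{e^{2x_{ij}}-1}{2}.\tag{13}$$
Here $x_{ij}$ is the length of $[t_i,t_j]\cap[t_u,t_v]$. In particular, $\Psi_{uv}$ has zero diagonal.

The matrix $D-\Pi_{\mathcal A}-\sum c_\ell G_{uv}$ is positive semidefinite and supported on $\mathcal A^c$. By (11),
$$\operatorname{tr}(EC)\le\sum_{(u,v)}|\operatorname{tr}(\Psi_{uv}C)|.\tag{14}$$

### Step 3: a lower bound on $\Omega$

Take as reference process $n$ independent Ornstein–Uhlenbeck processes with covariance $e^{-|s-t|}$. Put $X_{t_i}=Y_i-\mathbb E[Y_i|W]$, and interpolate on $[t_1,t_L]$ using the bridges of the reference process.

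Given $W$, the law of $X$ has a density of the form $\prod_i\phi_i(X_{t_i})$ with respect to the reference law. This is because $D^{-1}-\Theta$ is diagonal and the encoders act separately. Hence $X$ is Markov given $W$. The calculation in Lemma 6 shows that
$$\nabla\log\phi_i(X_{t_i})=\zeta_i:=\xi_i-\mathbb E[\xi_i|W],\qquad C_{ij}=\langle\zeta_i,\zeta_j\rangle\quad(i\ne j).$$

Define
$$\Xi^-(s)=\sum_{t_i\le s}e^{t_i-s}\zeta_i,\qquad\Xi^+(s)=\sum_{t_j>s}e^{s-t_j}\zeta_j,$$
$$\alpha(s)=\big\|\mathbb E[\Xi^-(s)|X_s,W]\big\|,\qquad\beta(s)=\big\|\mathbb E[\Xi^+(s)|X_s,W]\big\|.$$
By the Markov property, $e^s\alpha(s)$ and $e^{-s}\beta(s)$ are monotone between consecutive $t_i$. They are bounded, so $\alpha^2$ and $\beta^2$ are Riemann integrable.

Suppose $(s,s+h)$ contains no $t_i$. Under the reference law given $X_{s+h}$, the covariance of $X_s$ and $X_{t_i}$ is $(1-e^{-2h})e^{t_i-s}$ for $t_i\le s$, and zero otherwise. Gaussian integration by parts gives
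$$\mathbb E[X_s|X_{s+h},W]-e^{-h}X_{s+h}=(1-e^{-2h})\,\mathbb E[\Xi^-(s)|X_{s+h},W].$$

Take a partition $(s_k)$ of $[t_1,t_L]$ that contains all the $t_i$, with steps $h_k$. The averaged relative entropy of $(X_{s_k})_k$ is still $n\Omega/2$. Apply the chain rule from right to left. A law with mean $m'$ has relative entropy at least $|m'-m|^2/(2\sigma^2)$ with respect to $N(m,\sigma^2I)$, so
$$\Omega\ge\sum_k(1-e^{-2h_k})\big\|\mathbb E[\Xi^-(s_k)|X_{s_{k+1}},W]\big\|^2.$$
Unless $s_{k+1}$ is one of the $t_i$, the $k$th term equals $(e^{2h_k}-1)\alpha(s_{k+1})^2$. Refining the partition gives $\Omega\ge2\int\alpha^2$. By symmetry, $\Omega\ge2\int\beta^2$. Hence
$$\Omega\ge\int_{t_1}^{t_L}(\alpha^2+\beta^2).\tag{15}$$

### Step 4: the bound on one interval

Fix $(u,v)$; all integration variables now range over $[t_u,t_v]$. We have
$$\operatorname{tr}(\Psi_{uv}C)=2c_\ell\Big[\int\langle\Xi^-(s),\Xi^+(s)\rangle\,ds+2\iint_{s<s'}e^{s'-s}\langle\Xi^-(s),\Xi^+(s')\rangle\,ds\,ds'\Big].$$
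Indeed, for $i<j$, the coefficient of $\langle\zeta_i,\zeta_j\rangle$ in the bracket is
$$e^{-(t_j-t_i)}\Big(x_{ij}+\int_0^{x_{ij}}(e^{2y}-1)\,dy\Big),$$
which agrees with (13).

For $s\le s'$, the Markov property lets us replace $\Xi^-(s)$ and $\Xi^+(s')$ in the inner product by their conditional expectations given $(X_s,W)$ and $(X_{s'},W)$ respectively. So
$$|\langle\Xi^-(s),\Xi^+(s')\rangle|\le\alpha(s)\beta(s').$$

Let $z(s)=\int_{t_u}^se^{s-r}\alpha(r)\,dr$. Since $z'=z+\alpha$, and by Cauchy–Schwarz,
$$\int(\alpha+2z)^2=\int\alpha^2+2z(t_v)^2\le e^{2\ell}\int\alpha^2.$$
Therefore
$$|\operatorname{tr}(\Psi_{uv}C)|\le2c_\ell\int(\alpha+2z)\beta\le\frac2{\cosh\ell}\Big(\int\alpha^2\int\beta^2\Big)^{1/2}\le\int_{t_u}^{t_v}(\alpha^2+\beta^2).$$
Summing over $(u,v)$ and using (14) and (15) proves (10). $\square$

## 7. Proof of Proposition 5

Let $V,Z,N_3,\dots,N_{146}$ be independent centred Gaussians with variances $5e^{72},1,11,\dots,11$. Put
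$$Y_1=V+Z,\qquad Y_2=V,\qquad Y_k=Z+N_k\quad(3\le k\le146).$$
Let $d_k=11+\frac13$ for $k\ge3$, and $d_i=\operatorname{Var}Y_i$ for $i=1,2$.

Krithivasan and Pradhan [7] show that the difference $Z$ of two positively correlated Gaussian sources can be reconstructed with distortion $d$ whenever $e^{-2R_1}+e^{-2R_2}\le d/\operatorname{Var}Z$. Take $d=1/3$ and estimate each $Y_k$, $k\ge3$, by $\hat Z$. This meets all the constraints with sum rate $\log6<2$.

We claim that every $b\ge0$ satisfies
$$\Phi(b):=2F(b)+\tfrac1{24}\sum_{k\ge3}D(b)_{kk}\ge\Phi(0)=72.$$
This inequality is linear in rate and distortions. It therefore forces every time-shared Gaussian Berger–Tung scheme meeting the constraints to have sum rate at least $(72-68)/2=2$.

To prove the claim we may assume $2F(b)\le72$, which gives $\operatorname{Var}(V|U_2)\ge5$. Raise the coordinates from $0$ to their final values in the order $b_2,b_1,b_3,\dots,b_{146}$. The derivative $\partial_i\Phi$ is nonnegative when $\sum_{k\ge3}D_{ik}^2/D_{ii}\le24$. We check this at each stage.

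* While raising $b_2$, we have $D_{2k}=0$ for $k\ge3$.
* While raising $b_1$, each of the $144$ terms is at most $1/(1+\operatorname{Var}(V|U_2))\le1/6$.
* For $i\ge3$, put $a_k=1/(1+11b_k)$ and $z=\operatorname{Var}(Z|U)\le1$. Then $D_{ik}=a_ia_kz$ for $k\ge3$, $k\ne i$. Also $D_{ii}=a_i^2z+11a_i$ lies between $12a_i^2z^2$ and $12$. So the sum is at most $12+143/12<24$.

Thus $\Phi$ never decreases along the path, which proves the claim. $\square$

## References

"IT" denotes *IEEE Transactions on Information Theory*.

1. Y. Oohama, Distributed source coding for correlated memoryless Gaussian sources, arXiv:0908.3982.
2. Y. Oohama, Distributed source coding of correlated Gaussian sources, arXiv:1007.4418.
3. Y. Yang and Z. Xiong, On the generalized Gaussian CEO problem, IT 58 (2012).
4. J. Wang and J. Chen, Vector Gaussian multiterminal source coding, IT 60 (2014).
5. A. B. Wagner, S. Tavildar and P. Viswanath, Rate region of the quadratic Gaussian two-encoder source-coding problem, IT 54 (2008).
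6. S. Tavildar, P. Viswanath and A. B. Wagner, The Gaussian many-help-one distributed source coding problem, IT 56 (2010).
7. D. Krithivasan and S. S. Pradhan, Lattices for distributed source coding: jointly Gaussian sources and reconstruction of a linear function, IT 55 (2009).
8. A. B. Wagner, On distributed compression of linear functions, IT 57 (2011).
9. Y. Yang and Z. Xiong, Distributed compression of linear functions: partial sum-rate tightness and gap to optimal sum-rate, IT 60 (2014).
10. J. Wang, J. Chen and X. Wu, On the sum rate of Gaussian multiterminal source coding: new proofs and results, IT 56 (2010).
11. Y. Yang, Y. Zhang and Z. Xiong, A new sufficient condition for sum-rate tightness in quadratic Gaussian multiterminal source coding, arXiv:1009.2077.
12. Y. Tsujino and S. Watanabe, The condition for structured coding to improve random coding in the binary modulo-sum problem, arXiv:2606.25570.
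13. I. Csiszár and J. Körner, *Information Theory*, 2nd ed. (2011), Problem 16.23; C. Nair and Y. N. Wang, On optimal weighted-sum rates for the modulo sum problem, ISIT 2020.
14. D. Guo, S. Shamai and S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, IT 51 (2005).
15. J. Körner and K. Marton, How to encode the modulo-two sum of binary sources, IT 25 (1979); R. Ahlswede and T. S. Han, On source coding with side information via a multiple-access channel and related problems in multi-user information theory, IT 29 (1983).
16. T. Berger, Multiterminal source coding, in *The Information Theory Approach to Communications* (1978); S.-Y. Tung, *Multiterminal Source Coding*, Ph.D. thesis, Cornell University (1978).
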